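# Fixed points determine the Mackey functor: a short proof of Lenz's comparison theorem for equivariant and global K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz proved that classical equivariant and global algebraic K-theory, viewed as spectral Mackey functors, are the objectwise K-theory of the monoidal Borel construction. His proof rests on a $G$-global version of Mandell's inverse K-theory theorem. We give a short proof that uses no form of Mandell's or Thomason's theorem. It gives the full statement, including naturality in the group and uniqueness before group completion. We show that the elementary computation of fixed point spaces, done for each group separately, already forces the coherent comparison.

## 1. Introduction

Let $G$ be a finite group and $\mathcal C$ a small symmetric monoidal category with $G$-action. Guillou–May [GM] and Merling [Me] associate a genuine $G$-spectrum to $\mathcal C$ by a point-set construction. Schwede [Sc] constructs a global K-theory spectrum, and Lenz [L2] a common $G$-global refinement.

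On the other hand, the homotopy fixed point categories $\mathcal C^{hH}$, with their restrictions and norms, form a Mackey functor. This is the Borel construction of Barwick–Glasman–Shah, Hilman and Pützstück; see [BGS, §8] and [P, §3]. Its objectwise K-theory is a spectral Mackey functor.

**Previous results.** Schwede [Sc, Theorem 6.21] compared the two approaches on $\pi_0$ in the global case. Lenz proved a coherent global comparison in [L3], and then the general theorem in [L1]. It is Theorem A below.

Both of Lenz's proofs use a global form of Mandell's theorem [Ma], and I know of no other proof. The proof in [L1] uses that *every* special $G$-global $\Gamma$-space comes from a symmetric monoidal category with $G$-action, and that this yields an equivalence of homotopy theories [L2, Theorem 4.3.7]. This is the non-group-completed form of the main result of the memoir [L2]. The proof then analyses limits, filtered colimits and parametrized products in the resulting localization, in order to construct an adjoint to which a universal property applies.

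**What is new.** We replace that theorem and that analysis by a rigidity statement, Theorem B. It says that a Mackey-functor-valued construction, natural in $\mathcal C$ and $G$, is unique as soon as its $G$-fixed points are $B(\mathcal C^{hG})$ for each $G$. The identifications of fixed points need not respect restrictions, transfers or addition. There are three steps.

1. On groupoids, the underlying $E_\infty$-monoid is forced by semiadditivity.
2. On groupoids, the Mackey functor is Borel. By Yoneda, the comparison map to homotopy fixed points is given by a finite $G$-set. The formula $\mathrm{res}\circ\mathrm{tr}=\sum_g g$ shows that this set has one element.
3. Every category is resolved by the groupoids of its Rezk nerve.

We still quote the foundational results that define the functors and equivalences in the statement. They are listed in §2.3, and all are also inputs to [L1]. The final formal passage from spaces to spectra is Lenz's, and we repeat it in full. No result proved in [L1] is assumed.

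## 2. Setting and statements

### 2.1. Conventions

We write $\mathrm{Spc}$, $\mathrm{Sp}$ and $\mathrm{Cat}_1\subset\mathrm{Cat}_\infty$ for the $\infty$-categories of spaces, spectra, ordinary categories and $\infty$-categories. Put
$$\mathrm{CMon}=\mathrm{CMon}(\mathrm{Spc}),\qquad \mathrm{Sym}=\mathrm{CMon}(\mathrm{Cat}_1).$$
Let $B$ be the classifying space functor and $\iota$ the maximal subgroupoid functor. Let $\ell\colon\mathrm{CMon}\to\mathrm{Sp}$ be left adjoint to $\Omega^\infty$. Nonequivariant K-theory is $\mathbb K=\ell B$. Spaces of functors between large categories are formed in a larger universe.

If $\mathcal A$ is semiadditive and $\mathcal V$ has finite products, then the forgetful functor induces an equivalence [GGN, Corollary 2.5]
$$\mathrm{Fun}^\times(\mathcal A,\mathrm{CMon}(\mathcal V))\simeq \mathrm{Fun}^\times(\mathcal A,\mathcal V).\tag{1}$$

We regard groups as one-object groupoids. Let $\mathrm{Glo}$ be the $(2,1)$-category of finite connected groupoids. A *global category* is a functor from $\mathrm{Glo}^{\mathrm{op}}$ to $\infty$-categories, and a *global functor* is a natural transformation. A global functor has a global right adjoint exactly when it has a right adjoint at each group and the Beck–Chevalley maps are invertible [MW, Proposition 3.2.9, Corollary 3.2.11].

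An $\infty$-category $\mathcal E$ gives the global category $\mathcal E^\flat(G)=\mathrm{Fun}(G,\mathcal E)$. Since $\mathrm{Map}_{\mathrm{Glo}}(1,G)\simeq G$, this is right Kan extended from the trivial group. Evaluation at that group therefore gives
$$\mathrm{Map}(\mathcal X,\mathcal E^\flat)\simeq\mathrm{Map}(\mathcal X(1),\mathcal E).\tag{2}$$

### 2.2. Mackey functors

Let $\mathrm{Span}_G$ be the $\infty$-category whose objects are finite groupoids over $G$ and whose morphisms are spans $X\leftarrow Z\to Y$ over $G$ with $Z\to Y$ faithful. It is semiadditive under disjoint union. Put
$$\underline{\mathrm{Mack}}(\mathcal V)(G)=\mathrm{Fun}^\times(\mathrm{Span}_G,\mathcal V).$$
This is a global category: for $\varphi\colon H\to G$, the value of $\varphi^*M$ on $X\to H$ is the value of $M$ on $X\to H\to G$. We write $M^G=M(\mathrm{id}_G)$, so that
$$M(\varphi)=(\varphi^*M)^H.\tag{3}$$
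Every object of $\mathrm{Span}_G$ is a finite sum of such $\varphi$, so these values detect equivalences. We write $y_X$ for the space-valued Mackey functor corepresented by $X$.

The faithful functors $X\to G$ are the action groupoids of finite $G$-sets. They span a full subcategory $\mathrm{Span}(\mathbb F_G)\subset\mathrm{Span}_G$. Put $\mathrm{Mack}_G(\mathcal V)=\mathrm{Fun}^\times(\mathrm{Span}(\mathbb F_G),\mathcal V)$, and let $\rho$ denote restriction to this subcategory.

The objects $1\to G$ form a copy of the groupoid $G\simeq G^{\mathrm{op}}$, naturally in $G$. Restricting to them and using (1) gives a global functor
$$u\colon\underline{\mathrm{Mack}}(\mathcal V)\to\mathrm{CMon}(\mathcal V)^\flat .$$
For $\mathcal V=\mathrm{Spc}$ or $\mathrm{Cat}_\infty$, the *Borel construction* $R$ is its global right adjoint. Likewise, $R_G$ is right adjoint to $u\colon\mathrm{Mack}_G(\mathcal V)\to\mathrm{Fun}(G,\mathrm{CMon}(\mathcal V))$. These adjoints exist by Lemma 1; they are called $S_*$ and $T_*$ in [L1].

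Writing a lower star for postcomposition, put
$$\mathrm{Swan}=B_*R\colon\ \mathrm{Sym}^\flat\to\underline{\mathrm{Mack}}(\mathrm{Spc}).$$

### 2.3. The classical constructions

**(Q1) Strict models.** Let $\mathbf{Sym}$ be the ordinary category of small symmetric monoidal categories and strictly unital strong symmetric monoidal functors. The Segal–May–Shimada–Shimakawa construction gives a special $\Gamma$-category $\Gamma\mathcal C$ with $\Gamma\mathcal C(1^+)\cong\mathcal C$. This defines a functor $\gamma\colon\mathbf{Sym}\to\mathrm{Sym}$.

For every $G$, the functor $\mathrm{Fun}(G,\gamma)$ is a localization at the underlying *equivalences of categories*. For permutative categories this is [Sh, Theorem 3.1, Corollary 6.19] with [Lu, Proposition 4.2.4.4]. The inclusions of permutative categories into $\mathbf{Sym}$, and of $\mathbf{Sym}$ into the category with all strong symmetric monoidal functors, have homotopy inverses [L4, Theorem 1.19], [L5, Proposition 6.7]. Thus the choice among these three strict models is immaterial.

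**(Q2) Global spaces.** Let $\mathcal M$ be the monoid of injections of $\omega=\{0,1,\dots\}$. For a set $S$, let $ES$ denote the groupoid with object set $S$ and one morphism between any two objects, or its nerve. A finite subgroup $H\subset\mathcal M$ is *universal* if the $H$-set $\omega$ contains infinitely many copies of each orbit.

Simplicial sets $A$ with an action of $E\mathcal M\times G$ form a simplicial model category [L2, Corollary 1.2.34]. Its weak equivalences and fibrations are detected by the fixed points $A^\varphi$ under the graphs of homomorphisms $\varphi\colon H\to G$, with $H$ universal. The quotients of $E\mathcal M\times G$ by these graphs are cofibrant. The associated $\infty$-categories form a global category $\underline{\mathscr S}$.

**(Q3) $\Gamma$-spaces.** Special $G$-global $\Gamma$-spaces form a global category $\underline{\Gamma\mathscr S}$. Evaluation at $1^+$ gives $\mathbb U\colon\underline{\Gamma\mathscr S}\to\underline{\mathscr S}$, which has a global left adjoint $\mathbb P$.

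For $\mathcal Y=\underline{\mathrm{Mack}}(\mathrm{Spc})$ or $\underline{\mathrm{Mack}}(\mathrm{Sp})$, evaluation at $\mathbb P(*)$ identifies global left adjoints $\underline{\Gamma\mathscr S}\to\mathcal Y$ with objects of $\mathcal Y(1)$. The left adjoint
$$\Psi\colon\underline{\Gamma\mathscr S}\to\underline{\mathrm{Mack}}(\mathrm{Spc}),\qquad \Psi\mathbb P(*)=y_1,$$
is an equivalence. See [CLL1, Theorem 5.3.5] and [CLL2, Corollaries 9.14, 9.17].

The formula $\Gamma_{\mathrm{gl}}(\mathcal C)=N\mathrm{Fun}(E\mathcal M,\Gamma\mathcal C)$ defines a global functor $\mathbf{Sym}^\flat\to\underline{\Gamma\mathscr S}$ [L2, Example 2.2.52]. Here $E\mathcal M$ acts through right multiplication on itself.

**(Q4) Spectra.** The $G$-global spectra form a global category $\underline{\mathscr Sp}$. The global left adjoint $\Theta\colon\underline{\mathscr Sp}\to\underline{\mathrm{Mack}}(\mathrm{Sp})$ determined by $\Theta(\mathbb S)=\ell_*y_1$ is an equivalence [CLL1, Theorem 7.3.2], [CLL2, Corollary 9.17].

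Point-set delooping gives a global left adjoint $D\colon\underline{\Gamma\mathscr S}\to\underline{\mathscr Sp}$ with a preferred equivalence $D\mathbb P(*)\simeq\mathbb S$ [CLL1, proof of Theorem 7.3.1]. By definition, $\mathbb K_{\mathrm{gl}}=D\Gamma_{\mathrm{gl}}$. At the trivial group this is Schwede's global K-theory [L2, Theorem 4.1.33].

**(Q5) Underlying $G$-spectra.** Let $\mathrm{fgt}$ be the functor from $G$-global spectra to genuine $G$-spectra. Classical equivariant K-theory satisfies $\mathbb K_G\simeq\mathrm{fgt}\,\mathbb K_{\mathrm{gl}}$ [L2, Theorem 4.1.40]. The standard equivalence $\Theta_G$ from genuine $G$-spectra to $\mathrm{Mack}_G(\mathrm{Sp})$ satisfies $\Theta_G\,\mathrm{fgt}\simeq\rho\,\Theta$. This is [LLP, Theorem 8.3], after passing to right adjoints.

### 2.4. The theorems

**Theorem A** (Lenz [L1, Theorems 3.8, 4.1 and 4.5]).

*(a) The space of equivalences $\Psi\Gamma_{\mathrm{gl}}\simeq\mathrm{Swan}\circ\gamma^\flat$ of global functors is contractible.*

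*(b) There is a preferred equivalence $\Theta\,\mathbb K_{\mathrm{gl}}\simeq\mathbb K_*R\,\gamma^\flat$ of global functors $\mathbf{Sym}^\flat\to\underline{\mathrm{Mack}}(\mathrm{Sp})$.*

*(c) For every finite group $G$ there is a preferred equivalence $\Theta_G\mathbb K_G\simeq\mathbb K_*R_G\,\gamma$ of functors $\mathrm{Fun}(G,\mathbf{Sym})\to\mathrm{Mack}_G(\mathrm{Sp})$.*

By (Q1), these equivalences descend to the $\infty$-categories $\mathrm{Fun}(G,\mathrm{Sym})$. That is the form stated in the introduction of [L1].

Call a global functor $F\colon\mathrm{Sym}^\flat\to\underline{\mathrm{Mack}}(\mathrm{Spc})$ *admissible* if, for each finite group $G$, there exists an equivalence of spaces
$$F(\mathcal C)^G\simeq B(\mathcal C^{hG})\tag{4}$$
natural in $\mathcal C\in\mathrm{Fun}(G,\mathrm{Sym})$. This is a property of $F$: the equivalences are not part of the data, and no compatibility between them is required.

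**Theorem B.** *The space of admissible global functors is contractible, and it contains $\mathrm{Swan}$.*

## 3. Two standard lemmas

The first lemma is the known description of the Borel construction; compare [P, §3]. We include a proof.

Let $M$ be a Mackey functor and $q\colon X\to G$ a finite groupoid over $G$. Restriction along the points of $X$ gives a map
$$\beta_X\colon M(X)\to\lim_{x\in X}\,(uM)(qx).$$
Call $M$ *Borel* if every $\beta_X$ is an equivalence. A map between Borel objects is an equivalence as soon as $u$ inverts it. The functors $\varphi^*$ and $\rho$ preserve Borel objects.

**Lemma 1.** *Let $\mathcal V$ be $\mathrm{Spc}$ or $\mathrm{Cat}_\infty$. The adjoints $R$ and $R_G$ exist and take Borel values. Their counits are invertible, and their units are invertible on Borel objects. Moreover, $\rho R\simeq R_G$.*

*Proof.* Fix $G$, and first take $\mathcal V=\mathrm{Spc}$. The source and target of $u$ are presentable and semiadditive. The functor $u$ preserves sifted colimits and finite products, both being computed objectwise. So it preserves all colimits and has a right adjoint $R$.

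Let $g\colon1\to G$ be a point, and let $X_g$ be the homotopy fibre of $X$ over it. A groupoid with a faithful functor to a point is equivalent to a set. Hence a span from $X$ to $g$ is a finite set with a map to $X_g$, and
$$y_X(g)=\coprod_{n\ge0}(X_g^n)_{h\Sigma_n}.$$
Thus $uy_X$ is the free commutative monoid on the $G$-space $X_{(-)}$. For $A\in\mathrm{Fun}(G,\mathrm{CMon})$ we obtain
$$RA(X)\simeq\mathrm{Map}(uy_X,A)\simeq\mathrm{Map}_{\mathrm{Fun}(G,\mathrm{Spc})}(X_{(-)},A)\simeq\lim_{x\in X}A(qx),$$
naturally in $A$ and in maps of groupoids over $G$. When $X$ is a point, this equivalence is the counit. So the counit is invertible and $RA$ is Borel. By a triangle identity, $u$ inverts the unit $M\to RuM$. The unit is therefore invertible when $M$ is Borel.

For $\mathcal V=\mathrm{Cat}_\infty$, embed $\mathrm{Cat}_\infty$ in simplicial spaces as the complete Segal spaces, and apply this adjunction degreewise. Complete Segal spaces are closed under limits, so the displayed formula shows that the adjunction restricts. The same arguments apply to $R_G$.

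The Beck–Chevalley map is the composite
$$\varphi^*R\to Ru\varphi^*R\simeq R\varphi^*uR\to R\varphi^*.$$
It consists of a unit at a Borel object and a counit, so it is invertible. Thus $R$ is a global right adjoint. Finally, $\rho RA$ is Borel, so the unit and counit give $\rho RA\simeq R_Gu\rho RA\simeq R_GA$. ∎

Write $\mathcal E^{[n]}=\mathrm{Fun}([n],\mathcal E)$. Inclusion of the maximal subgroupoid and passage to constant diagrams give maps of simplicial categories
$$\iota(\mathcal E^{[\bullet]})\longrightarrow\mathcal E^{[\bullet]}\longleftarrow\mathcal E.\tag{5}$$
The left term is Rezk's classifying diagram [R]. The next lemma is a form of Waldhausen's swallowing lemma [W, Lemma 1.6.5].

**Lemma 2.** *For every small category $\mathcal E$, both maps in (5) become equivalences after applying $B$ and geometric realization.*

*Proof.* The functor $\mathcal E\to\mathcal E^{[n]}$ is left adjoint to evaluation at $0$, so $B$ inverts it. This handles the right map.

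For the left map, take nerves and fix the nerve degree $m$. In the remaining simplicial direction we get the nerve of the inclusion $\mathcal I_m\subset\mathcal E^{[m]}$, where $\mathcal I_m$ is the full subcategory of strings of isomorphisms. The constant diagram functor $\mathcal E\to\mathcal I_m$ is an equivalence, and $B$ inverts $\mathcal E\to\mathcal E^{[m]}$. So $B$ inverts the inclusion. Now realize in $m$. ∎

## 4. Proof of Theorem B

By Lemma 1, $(R\mathcal C)^G\simeq\mathcal C^{hG}$. So $\mathrm{Swan}$ is admissible.

Let $\mathcal D\subset\mathrm{Sym}$ be the full subcategory of symmetric monoidal groupoids. It is semiadditive, and it embeds by $j\colon\mathcal D\to\mathrm{CMon}$ as the $1$-truncated commutative monoids. It contains the free commutative monoid on a point, namely the groupoid $\Sigma$ of finite sets and bijections. Thus $\Sigma$ corepresents the forgetful functor $V\colon\mathcal D\to\mathrm{Spc}$.

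Let $F$ be admissible, and let $F^0$ be its restriction to $\mathcal D^\flat$.

**Step 1. We have $uF^0\simeq j^\flat$, and the component of $j^\flat$ in $\mathrm{Map}(\mathcal D^\flat,\mathrm{CMon}^\flat)$ is contractible.**

By (2), we may work at the trivial group. There, (4) says that $uF^0\colon\mathcal D\to\mathrm{CMon}$ lifts $V$, as does $j$. Both therefore preserve finite products. By (1), they are equivalent and $\mathrm{Aut}(j)\simeq\mathrm{Aut}(V)$.

By Yoneda, the space of endomorphisms of $V$ is $\Sigma$. The endomorphism given by an $n$-element set acts on $\pi_0\Sigma=\mathbb N$ as multiplication by $n$. So $\mathrm{Aut}(V)$ is the groupoid of one-element sets, which is contractible.

**Step 2. The functor $F^0$ takes Borel values.**

Both sides of $\beta_X$ turn finite sums in $X$ into products. So it suffices to treat $X=(\varphi\colon H\to G)$. Since $F$ commutes with $\varphi^*$, by (3) it suffices to treat $X=\mathrm{id}_G$ for every $G$.

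Choose equivalences as in (4) and Step 1. They identify $\beta_{\mathrm{id}_G}$ with a map of spaces
$$\theta\colon\ \mathcal C^{hG}\simeq F(\mathcal C)^G\longrightarrow(uF\mathcal C)^{hG}\simeq\mathcal C^{hG},$$
natural in $\mathcal C\in\mathrm{Fun}(G,\mathcal D)$.

The functor $\mathcal C\mapsto\mathcal C^{hG}$ is corepresented by $\Sigma$ with trivial action. By Yoneda, $\theta$ is classified by a point of $\Sigma^{hG}$, that is, by a finite $G$-set $T$. The identity is classified by the one-point $G$-set. So it suffices to show that $|T|=1$.

Let $A$ be a discrete commutative monoid with $G$-action. An element $a\in A^G$ is classified by the map $\Sigma\to A$, $S\mapsto|S|\,a$. Naturality of $\theta$ gives
$$\theta(a)=|T|\,a .$$

In any Mackey functor, transfer along $1\to G$ followed by restriction along $1\to G$ is $\sum_{g\in G}g$. Indeed, the apex $1\times_G1$ of the composite span is the set of elements of $G$.

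Apply this to $F(A)$, where $A=\mathbb N[G]$ has the translation action. By Step 1, $uF(A)$ is $A$ as a commutative monoid with $G$-action. The restriction map is $\theta$ followed by the inclusion $A^G\subset A$. Hence $\sum_g g\in\mathbb N[G]$ lies in the image of $\theta$ and is divisible by $|T|$. This forces $|T|=1$.

**Step 3. The functor $F$ is recovered from $F^0$.**

The endofunctors $(-)^{[n]}$ and $\iota$ of $\mathrm{Cat}_1$ preserve limits. Therefore (5) defines a diagram of simplicial endofunctors of $\mathrm{Sym}$, and hence of $\mathrm{Sym}^\flat$. For the same reason, (5) commutes with homotopy fixed points.

Geometric realizations of spaces commute with finite products. Realizations of space-valued Mackey functors are thus computed objectwise, and every $\varphi^*$ preserves them. So we obtain transformations of global functors
$$\bigl|F^0(\iota(\mathcal C^{[\bullet]}))\bigr|\longrightarrow\bigl|F(\mathcal C^{[\bullet]})\bigr|\longleftarrow F(\mathcal C).\tag{6}$$
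Their construction involves no choices and is natural in $F$.

Evaluate (6) at $\varphi\colon H\to G$, and put $\mathcal E=(\varphi^*\mathcal C)^{hH}$. By (3) and the naturality of (4) for the group $H$, the result is equivalent to
$$|B\iota(\mathcal E^{[\bullet]})|\longrightarrow|B(\mathcal E^{[\bullet]})|\longleftarrow B\mathcal E .$$
By Lemma 2, both maps in (6) are equivalences.

**Conclusion.** By Step 2 and Lemma 1, the unit $F^0\to RuF^0$ is an equivalence. Together with (6), this gives
$$F\simeq\bigl|R\circ(uF^0)\circ\iota((-)^{[\bullet]})\bigr|,$$
naturally in the admissible functor $F$. The choices made in Steps 2 and 3 served only to check that canonical maps are invertible.

The right side depends only on $uF^0$, which lies in a contractible space by Step 1. So the inclusion of the space of admissible functors into the space of all global functors is null-homotopic. It is also the inclusion of a nonempty union of path components. Its source is therefore contractible. ∎

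## 5. Proof of Theorem A

**(a)** We need only the fixed points of $\Psi\Gamma_{\mathrm{gl}}$. This computation is known (compare [L1, §§2–3]); we derive it from (Q2) and (Q3).

Fix $G$, and let $p\colon G\to1$ be the projection. The span $1\leftarrow G=G$ defines a map $y_{\mathrm{id}_G}\to p^*y_1$. It is an equivalence, because it identifies both sides at $X$ with the space of finite groupoids equipped with a faithful functor to $X$. Since $\Psi$ and $\mathbb P$ commute with $p^*$, we get, naturally in $Y\in\underline{\Gamma\mathscr S}(G)$,
$$(\Psi Y)^G\simeq\mathrm{Map}(p^*y_1,\Psi Y)\simeq\mathrm{Map}(\mathbb P(*),Y)\simeq\mathrm{Map}_{\underline{\mathscr S}(G)}(*,\mathbb UY).\tag{7}$$

Embed $G$ in $\mathcal M$ as a universal subgroup, and let $\Delta\subset\mathcal M\times G$ be the diagonal copy of $G$. The cofibrant object $O=(E\mathcal M\times G)/\Delta$ is $E\mathcal M$, with $(m,g)$ acting by $x\mapsto mxg^{-1}$.

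For $H$ universal and $\varphi\colon H\to G$, we have $O^\varphi=ES$, where $S$ is the set of $H$-equivariant injections $\varphi^*\omega\to\omega$. This set is nonempty by universality, so $O^\varphi$ is contractible. Thus $O$ is a cofibrant replacement of the point. It corepresents $\Delta$-fixed points, and these preserve weak equivalences. So the last term of (7) is naturally $(\mathbb UY)^\Delta$.

Taking $Y=\Gamma_{\mathrm{gl}}\mathcal C$ gives, naturally in $\mathcal C\in\mathrm{Fun}(G,\mathbf{Sym})$,
$$(\Psi\Gamma_{\mathrm{gl}}\mathcal C)^G\simeq N\mathrm{Fun}^G(E\mathcal M,\mathcal C)\simeq N\mathrm{Fun}^G(EG,\mathcal C)\simeq B(\mathcal C^{hG}).\tag{8}$$
For the middle equivalence, the action $x\mapsto xg^{-1}$ on $\mathcal M$ is free because each $x$ is injective. So there are equivariant maps $G\rightleftarrows\mathcal M$, and these induce inverse equivariant equivalences $EG\simeq E\mathcal M$.

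By (3) and (8), $\Psi\Gamma_{\mathrm{gl}}$ inverts underlying equivalences of categories. By (Q1), it descends uniquely to a global functor $F$ on $\mathrm{Sym}^\flat$. The equivalence (8) descends too, so $F$ is admissible.

By Theorem B, the space of equivalences $F\simeq\mathrm{Swan}$ is contractible. Precomposition with the levelwise localization $\gamma^\flat$ is fully faithful, which proves (a).

**(b)** From here we follow [L1, §4]. The functor $\ell_*$ has the global right adjoint $\Omega^\infty_*$. So $\Theta D$ and $\ell_*\Psi$ are both global left adjoints $\underline{\Gamma\mathscr S}\to\underline{\mathrm{Mack}}(\mathrm{Sp})$. Both send $\mathbb P(*)$ to $\ell_*y_1$ in a preferred way. By (Q3), this gives a preferred equivalence $\Theta D\simeq\ell_*\Psi$. Using (a),
$$\Theta\,\mathbb K_{\mathrm{gl}}=\Theta D\,\Gamma_{\mathrm{gl}}\simeq\ell_*\Psi\Gamma_{\mathrm{gl}}\simeq\ell_*B_*R\,\gamma^\flat=\mathbb K_*R\,\gamma^\flat .$$

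**(c)** Restriction commutes with postcomposition. So (Q5), part (b) and Lemma 1 give
$$\Theta_G\mathbb K_G\simeq\Theta_G\,\mathrm{fgt}\,\mathbb K_{\mathrm{gl}}\simeq\rho\,\Theta\,\mathbb K_{\mathrm{gl}}\simeq\mathbb K_*\rho R\,\gamma\simeq\mathbb K_*R_G\,\gamma.\qquad∎$$

By uniqueness, the equivalence in (a) is the one constructed in [L1]. Parts (b) and (c) are deduced from it in the same way as there, so we recover the same preferred equivalences.
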